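# Wiretap Channels: The Third-Order Secrecy Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within an additive constant, the logarithm of the largest number of messages that can be sent over $n$ uses of a wiretap channel with error probability $\epsilon$ and total variation leakage $\delta$, where $\epsilon+\delta<1$. The result covers the Gaussian wiretap channel and a class of discrete channels, not necessarily degraded, whose secrecy capacity is attained nondegenerately without a prefix channel. The second-order term is explicit. The third-order term is $\frac12\log n$ for nonsingular legitimate channels and $\frac14\log n$ for singular ones. Some hypothesis is necessary: we construct a degraded channel whose second-order term vanishes although every finite-letter optimizer has positive dispersions. For $\epsilon+\delta>1$, we reduce the problem to channel coding without secrecy.

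## I. Introduction

Let $M^*(n,\epsilon,\delta)$ be the largest size of a wiretap code with blocklength $n$, error probability $\epsilon$, and leakage $\delta$. Its exponential growth rate is the secrecy capacity $C_S$ of Wyner [1] and Csiszár and Körner [2]. For discrete memoryless wiretap channels (DM-WTCs) with unique optimizers, and for Gaussian channels, Yang, Schaefer, and Poor [3, Ths. 13 and 14] proved that, if $\epsilon+\delta<1$, then up to $O(\log n)$ terms

$$nC_S-\sqrt{nV_1}\,Q^{-1}(\epsilon)-\sqrt{nV_2}\,Q^{-1}(\delta)\le\log M^*\le nC_S^{\rm u}-\sqrt{nV_c}\,Q^{-1}(\epsilon+\delta).\tag{1}$$

Here $C_S^{\rm u}=\max I(X;Y|Z)$, and $V_1,V_2,V_c$ are information variances. The two sides typically differ at order $\sqrt n$ for degraded channels, and can differ at order $n$ otherwise.

*Prior work:* The second-order term was found in [3] for semi-deterministic channels. Strong converses appear in [4]–[6]. For degraded conditionally additive channels, Hayashi [7] expanded upper and lower bounds to constant order, but these do not match. The bounds (1) still serve as the benchmark for code design [8]. Wilde gave second-order achievability bounds for classical–quantum wiretap channels [9], and found the second-order term of the quantum erasure channel under a single fidelity criterion [10]. Without secrecy, the third-order term is $\frac12\log n$ for Gaussian and typical discrete channels [11]–[13], and zero for symmetric singular channels [14]. A coefficient $\frac14$ arises for a different reason for exotic channels at error probability $\frac12$ [15].

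*Contributions:* For Gaussian channels and regular DM-WTCs (Definition 1), Theorem 6 shows that

$$\log M^*(n,\epsilon,\delta)=nC_S-\sqrt n\,\Delta(\epsilon,\delta)+\theta\log n+O(1),\tag{2}$$

with $\Delta$ given in (5), $\theta=\frac12$ in the nonsingular case, and $\theta=\frac14$ in the singular case. Theorem 7 treats $\epsilon+\delta>1$. Theorem 8 shows that (2) cannot be extended to all DM-WTCs, even at second order and even with multi-letter optimizers.

The converse assigns an effective bin size to an arbitrary code and shows that both receivers see essentially the same one. This step uses the change of measure of Tyagi and Watanabe [6]. In the Gaussian case it uses reverse hypercontractivity [17], which was brought to converse proofs in [18]. A bounded remainder also requires an anti-concentration estimate for mixtures, in the spirit of [19]. The direct part uses codewords with unequal weights, the random coding union bound [11], and the second-moment device used in [3] for the binary symmetric channel.

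*Notation:* Logarithms are natural. We write $\Phi,\varphi$ for the standard normal distribution function and density, $Q=1-\Phi$, and $d$ for total variation distance. For a distribution $P$, a function $f$, and a channel $A$ with rows $A_x$, the mean is $Pf$, the output law is $PA$, and the mutual information is $I(P,A)$. The positive constants $c,K$ depend only on the channel, $\epsilon$, and $\delta$, and may change from line to line. Throughout, $n$ is large.

## II. Definitions and Preliminaries

### A. Secrecy Codes

We use the definitions of [3]. A code has a message $W\in\{1,\dots,M\}$, a randomized encoder, and a decoder with output $\hat W$.

- The *average* criterion is $\mathbb P[\hat W\ne W]\le\epsilon$ and $d(P_{WZ},Q^{\rm unif}P_Z)\le\delta$. The message need not be uniform.
- The *maximum* criterion is that, for every $m$, the error probability is at most $\epsilon$ and $d(P_{Z|W=m},\frac1M\sum_{m'}P_{Z|W=m'})\le\delta$.

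The largest code sizes satisfy $M^*_{\max}\le M^*_{\rm avg}$.

### B. Channels

For a DM-WTC, let $A=P_{Y|X}$ and $B=P_{Z|X}$, with unreachable outputs removed. Given an input law $P^*$, put $Q_Y=P^*A$ and

$$\ell_Y(x,y)=\log\frac{A(y|x)}{Q_Y(y)},\qquad D_Y(x)=D(A_x\|Q_Y),\qquad\bar\ell_Y=\ell_Y-D_Y.$$

Define $Q_Z,\ell_Z,D_Z,\bar\ell_Z$ in the same way. Let $V_1=\sigma_1^2=\mathbb E\bar\ell_Y^2$ and $V_2=\sigma_2^2=\mathbb E\bar\ell_Z^2$ under $P^*$.

**Definition 1.** The channel is *regular* if $B$ has no zero entry and there exist $P^*$ with $V_1,V_2>0$, a function $\mu\ge0$ vanishing on the support of $P^*$, and $c>0$, such that $F(P)=I(P,A)-I(P,B)+P\mu$ satisfies

$$c\big(1-\max_xP(x)\big)\le F(P)\le F(P^*)-c\|P-P^*\|^2\quad\text{for all }P.\tag{3}$$

Since $I(V;Y)-I(V;Z)=F(P_X)-\mathbb EF(P_{X|V})$, condition (3) says that $V=X\sim P^*$ is a nondegenerate optimizer, and $C_S=F(P^*)$. Put $s=C_S-D_Y+D_Z$. The first-order conditions at $P^*$ show that $Q_Y$ is positive and that $s=0$ on the support of $P^*$. Moreover,

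$$C_S-F(P)=P(s-\mu)+D(PA\|Q_Y)-D(PB\|Q_Z).\tag{4}$$

A regular channel is *singular* if $\bar\ell_Y(x,y)$ depends only on $y$ on the set $\{A(y|x)>0\}$. It is *nonsingular* if this fails already for $x$ in the support of $P^*$. These cases are exhaustive when $P^*$ has full support. If $A$ is positive, the channel is nonsingular, since proportional rows would be equal.

*Remark 1.* Consider a degraded channel with $B$ positive, $P^*$ of full support, and $V_1,V_2>0$. Assume, as in [3], that the optimal $P_{VX}$ is unique (up to relabeling and duplicating values of $V$). Then (3) holds with $\mu=0$. Indeed, $F$ is concave and nonnegative. It is positive at the midpoint of each edge of the simplex, since otherwise partly merging two letters gives another optimizer. This yields the lower bound. For the upper bound, apply Pinsker's inequality to $C_S-F(P)=D(P_{YZ}\|P_ZP^*_{Y|Z})$. The difference of the two arguments is linear in $P-P^*$, and this linear map is injective by uniqueness.

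The Gaussian wiretap channel has noise variances $N_1<N_2$ and the constraint $\|x^n\|^2\le n\mathsf P$. We use the same notation with $P^*=\mathcal N(0,\mathsf P)$, so that

$$C_S=\frac12\log\frac{1+\mathsf P/N_1}{1+\mathsf P/N_2},\qquad V_i=\frac{\mathsf P(\mathsf P+2N_i)}{2(\mathsf P+N_i)^2}.$$

This channel counts as nonsingular.

### C. The Second-Order Coefficient

For $\epsilon,\delta>0$ with $\epsilon+\delta<1$, define

$$\Delta=\min_{0\le\alpha<\epsilon,\ 0\le\beta<\delta}\left\{\sigma_1Q^{-1}\Big(\frac{\epsilon-\alpha}{1-\alpha-\beta}\Big)+\sigma_2Q^{-1}\Big(\frac{\delta-\beta}{1-\alpha-\beta}\Big)\right\}.\tag{5}$$

The minimum exists because the objective tends to infinity as $\alpha\to\epsilon$ or $\beta\to\delta$. Fix a minimizer $(\alpha,\beta)$, and let $g^*$ be the second summand at this point.

**Lemma 1.** There is $\lambda>0$ such that $h(g)=\lambda\Phi(\frac{g-\Delta}{\sigma_1})+\Phi(-\frac g{\sigma_2})$ satisfies, for all real $g$,

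$$h(g)\ge\lambda\epsilon+\delta+c\,\varphi\Big(\frac{g-\Delta}{\sigma_1}\Big)^2\min\{1,|g-g^*|\}^2.\tag{6}$$

*Proof.* Let $\mathcal T(p)$ be the triangle with vertices $p$, $(1,0)$, and $(0,1)$. Then (5) minimizes $\sigma_1Q^{-1}(p_1)+\sigma_2Q^{-1}(p_2)$ subject to $(\epsilon,\delta)\in\mathcal T(p)$. The level set of value $\Delta$ is the curve $p(g)=(\Phi(\frac{g-\Delta}{\sigma_1}),\Phi(-\frac g{\sigma_2}))$.

Let $(\epsilon,\delta')$ be the lowest point with abscissa $\epsilon$ in the closed convex hull of this curve, so that $0<\delta'\le\delta$. A supporting line there gives $h\ge\lambda\epsilon+\delta'$, and evaluation at $(1,0)$ gives $\lambda>0$. We have

$$h'(g)=\frac\lambda{\sigma_1}\varphi\Big(\frac{g-\Delta}{\sigma_1}\Big)\big(1-e^{q(g)}\big),$$

where $q$ is a polynomial of degree at most two. As $\epsilon+\delta'<1$, the function $h$ is nonconstant and the line touches the curve at a finite $g_0$. This is the only local minimum of $h$, and it is a simple root of $q$. Hence $(\epsilon,\delta')\in\mathcal T(p(g_0))$.

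If $\delta'<\delta$, then $(\epsilon,\delta)$ is interior to this triangle, and moving $p(g_0)$ slightly upward contradicts (5). So $\delta'=\delta$. The point $p(g^*)$ has positive weight in a representation of $(\epsilon,\delta)$, so it lies on the line, and $g_0=g^*$.

On compact sets, (6) follows from $h''(g^*)>0$. For large $|g|$ it follows from $|q(g)|\to\infty$ and $h'^2\le2\|h''\|_\infty(h-\inf h)$. ∎

We also use a standard anti-concentration bound. If $S$ is a sum of $n$ independent, uniformly bounded variables with $\operatorname{Var}S\ge cn$, the Berry–Esseen theorem gives, for every interval $\mathcal I$,

$$\mathbb P[S\in\mathcal I]\le K(1+|\mathcal I|)/\sqrt n.\tag{7}$$

The same bound holds for a fixed nonzero multiple of a noncentral $\chi^2_n$ variable, whose density is at most $K/\sqrt n$ for every noncentrality.

## III. Converse Bounds

### A. The Effective Bin Size

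Fix a code satisfying the average criterion on a regular or Gaussian channel. Unless stated otherwise, $X,Y,Z$ now denote blocks of length $n$, and single-letter functions are extended additively.

We introduce two chains, $X\to Y\to\tilde Y$ and $X\to\tilde Z\to Z$, that are conditionally independent given $(W,X)$. This does not affect $\epsilon$ or $\delta$. For a DM-WTC, fix a small $\eta>0$, and let the channels to $\tilde Y$ and $\tilde Z$ be the positive matrices

$$\tilde A=(1-\eta)A+\eta Q_Y,\qquad\tilde B=\frac{B-\eta Q_Z}{1-\eta}.$$

The last step of each chain replaces each letter, with probability $\eta$, by a fresh draw from $Q_Y$ or $Q_Z$, respectively. In the Gaussian case, give $\tilde Y,\tilde Z$ noise variances with $N_1<\tilde N_1<\tilde N_2<N_2$.

For each observation $O\in\{Y,\tilde Y,\tilde Z,Z\}$, let $P_O$ be its law under the code and $Q_O$ its law under the i.i.d. $P^*$ input. Put

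$$p_O=\frac{P_O(O)}{Q_O(O)},\quad\ell_O=\log\frac{P(O|X)}{Q_O(O)},\quad\jmath_O=\log\big(MP(W|O)\big),\quad\Gamma_O=\ell_O-\jmath_O.$$

The variable $\Gamma_O$ plays the role of the logarithm of the number of codewords per message. Bayes' rule and the secrecy constraint give

$$e^{\Gamma_O}=\frac{P(X|W,O)\,p_O}{MP(W,X)},\qquad\delta\ge1-\mathbb E\min\{1,e^{-\jmath_Z}\}.\tag{8}$$

In the Gaussian case, ratios of laws are Radon–Nikodym derivatives.

Let $J(x)=c_1n\|\hat P_x-P^*\|^2$, where $\hat P_x$ is the type of $x$. In the Gaussian case, let $J(x)=c_1n(\mathsf P-\|x\|^2/n)^2$. Define

$$\xi_Z=\Gamma_{\tilde Z}-D_Z(X)+2J(X),\qquad\xi_Y=\Gamma_{\tilde Y}+nC_S-D_Y(X)-2J(X).$$

**Lemma 2.** If $c_1>0$ is small enough, then $\mathbb P[\xi_Z-\xi_Y>t]\le Ke^{-ct}$ for all $t\ge0$.

*Proof.* See Appendix A. ∎

**Corollary 3.** There is a function $\gamma$ of $(W,X)$ with $\mathbb E(\xi_Z-\gamma)^++\mathbb E(\gamma-\xi_Y)^+\le K$.

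*Proof.* Condition on $(W,X)$, so that $\xi_Y$ and $\xi_Z$ are independent. Set $\gamma=\inf\{t:\mathbb P[\xi_Z>t]\le\mathbb P[\xi_Y\le t]\}$. Then $\mathbb P[\xi_Z>\gamma]\le\mathbb P[\xi_Y\le\gamma]$ and $\mathbb P[\xi_Y<\gamma]\le\mathbb P[\xi_Z\ge\gamma]$. Hence both $\mathbb P[\xi_Z>\gamma+t]^2$ and $\mathbb P[\xi_Y<\gamma-t]^2$ are at most $\mathbb P[\xi_Z-\xi_Y>t]$. Take square roots, average using Jensen's inequality, and integrate over $t\ge0$. ∎

### B. Reliability

**Lemma 4.** Let $v=\ell_Y-\Gamma_{\tilde Y}-\log M$. For every function $\zeta\ge0$,

$$\epsilon\ge\mathbb P[e^v\le\zeta(Y)]-\sup_{\tilde y}\int\zeta\,dQ_{Y|\tilde Y=\tilde y}.$$

*Proof.* By (8), the law of $(W,X,Y,\tilde Y)$ equals $e^vP_{\tilde Y}(\tilde y)Q_{Y|\tilde Y}(y|\tilde y)P(x|w,\tilde y)$. On the event $\{\hat W=W,\ e^v\le\zeta(Y)\}$, bound $e^v$ by $\zeta(y)$. Summing over $x$, and over $w$ weighted by the decoder, contributes a factor of at most one. ∎

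### C. Secrecy

Let $\mathcal G=\{x:J(x)\le c_2n\}$. For a DM-WTC, take $c_2>0$ so small that $\hat P_x\ge P^*/2$ on $\mathcal G$. In the Gaussian case any $c_2>0$ will do.

**Lemma 5.** Let $u=\ell_Z-\Gamma_{\tilde Z}$. Then

$$\delta\ge\mathbb P\big[\{u>0,\ X\in\mathcal G\}\cup\{u>\log n\}\big]-K/\sqrt n.$$

*Proof.* See Appendix B. ∎

A routine change of measure gives only the threshold $\log n$. Lowering it to zero is what makes the third-order term exact.

## IV. The Third-Order Secrecy Rate

### A. The Case $\epsilon+\delta<1$

**Theorem 6.** Let $\epsilon,\delta>0$ and $\epsilon+\delta<1$. For the Gaussian wiretap channel and for every nonsingular regular DM-WTC,

$$\log M_i^*(n,\epsilon,\delta)=nC_S-\sqrt n\,\Delta+\tfrac12\log n+O(1),\qquad i\in\{\mathrm{avg},\max\}.$$

For every singular regular DM-WTC, the same holds with $\frac14\log n$ in place of $\frac12\log n$.

*Proof.* See Appendix C. ∎

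We add three comments.

- The choice $\alpha=\beta=0$ in (5) gives the lower bound in (1). The parameter $\alpha$ is the probability of giving up reliability, as in [3, Th. 10]. The parameter $\beta$ is the probability of giving up secrecy.
- Two binary symmetric channels with crossover probabilities $0<p_1<p_2<\frac12$ form a nonsingular example. If the legitimate channel is instead a binary erasure channel with erasure probability in $(0,2p_2)$, the pair is singular.
- The value $\frac14$ has the following explanation. Spreading the logarithmic bin size over a window of width $w$ gains $\log w$ in decoding on a singular channel, and costs order $w^2/\sqrt n$. The balance is at $w=n^{1/4}$.

### B. The Case $\epsilon+\delta>1$

Let $M^{\rm legit}_{\rm avg}$ and $M^{\rm legit}_{\max}$ be the largest code sizes for the channel $A$ without secrecy, and let $C_{\rm legit}$ be its capacity.

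**Theorem 7.** Consider any DM-WTC with $C_S<C_{\rm legit}$. Let $\epsilon,\delta\in(0,1)$ satisfy $\epsilon+\delta>1$, and put $\epsilon'=(\epsilon+\delta-1)/\delta$. If messages are required to be uniform, then

$$M^{\rm legit}_{\max}(n,\epsilon')\le M^*_{\max}(n,\epsilon,\delta)\le M^*_{\rm avg}(n,\epsilon,\delta)\le\delta^{-1}M^{\rm legit}_{\rm avg}(n,\epsilon'+e^{-cn}).$$

*Proof.* See Appendix D. ∎

In particular, for uniform messages the lower bound of [3, Th. 13] in this range is tight up to $O(\log n)$ whenever $A$ has positive minimal dispersion.

## V. A Channel Where the Normal Approximation Fails

One might expect the second-order term of every DM-WTC to be given by (5), evaluated at the best first-order optimizer. This is false. A related benefit of dependence across channel uses was found for multiple-access channels in [16].

**Theorem 8.** There is a physically degraded DM-WTC with $C_S=\log2$ and the following properties.

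1. For all $\epsilon,\delta>0$ with $\epsilon+\delta<1$, and under both criteria, $\log M^*=n\log2+o(\sqrt n)$.
2. For every $k$ and every chain $(U,V)\to X^k\to(Y^k,Z^k)$ with $I(V;Y^k|U)-I(V;Z^k|U)=kC_S$, the conditional information densities satisfy
$$\mathbb E\operatorname{Var}[\imath(V;Y^k|U)\mid U,V,X^k]=\mathbb E\operatorname{Var}[\imath(V;Z^k|U)\mid U,V,X^k]\ge c\,2^{-k}.$$

Conditioning on fewer variables only increases these variances, and $\Delta>0$ whenever $\sigma_1=\sigma_2>0$. Thus, for each $k$, optimizing (5) over $k$-letter optimizers predicts a backoff of order $\sqrt n$ that does not occur.

The proof uses a lemma on linear codes. For a binary linear code of length $k$, let $r(S)$ be the dimension of its restriction to a uniformly random subset $S$ of the coordinates.

**Lemma 9.** For all $\kappa\in(0,1)$ and $\eta>0$, some binary linear code, of some length $k$, has $\operatorname{Var}(r(S)-\kappa|S|)\le\eta k$.

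*Proof.* Put $a=\frac4k\operatorname{Var}r(S)$ and $b=\frac4k\operatorname{Cov}(r(S),|S|)$. The full code of length one has $a=b=1$.

Given a code, take the direct sum of $m$ copies, and call its rank variable $\Sigma$. Pass to the image of a uniformly random linear map from $\mathbb F_2^t$ into this sum, where $t=\lfloor\mathbb E\Sigma+z\sqrt{\operatorname{Var}\Sigma}\rfloor$. Given $S$, the new rank is that of a uniform $t\times\Sigma$ matrix. Counting kernel vectors shows that it falls short of $\min\{t,\Sigma\}$ by at least $j$ with probability at most $1/(2^j-1)$. So for some fixed map the shortfall has second moment bounded by an absolute constant.

Let $m\to\infty$. By the central limit theorem and uniform integrability, the new parameters tend to

$$a\operatorname{Var}\min\{G,z\}\quad\text{and}\quad b(1-p),$$

where $G$ is standard normal and $p=Q(z)$. As $z\to\infty$,

$$\operatorname{Var}\min\{G,z\}=1-2p+\operatorname{Var}(G-z)^+=1-2p+o(p).$$

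Apply the operation $N$ times, with $(1-p)^N=\kappa$ and each $m$ large. As $N\to\infty$, the pair $(a,b)$ approaches $(\kappa^2,\kappa)$. Hence $\frac4k\operatorname{Var}(r(S)-\kappa|S|)=a-2\kappa b+\kappa^2\to0$. ∎

*Proof of Theorem 8.* An input letter is $(X',X'')\in\mathbb F_2\times\{1,\dots,6\}$. The channel draws a fair bit $S$. It then draws sets $X''\in E'\subset E\subset\{1,\dots,6\}$ uniformly, with $(|E'|,|E|)=(3,6)$ if $S=1$ and $(2,4)$ if $S=0$. The outputs are $Y=(S,SX',E')$ and $Z=(S,SX',E)$. Since $E$ is a uniform superset of $E'$, the channel is physically degraded.

Given $(X^k,Z^k)$, the output $Y^k$ is uniform on a fraction $2^{-k}$ of the values compatible with $Z^k$. Therefore

$$I(V;Y^k|U)-I(V;Z^k|U)=I(V;Y^k|Z^k,U)\le k\log2.$$

Equality holds if and only if (i) $Y^k$ is uniform on the compatible values given $(Z^k,U)$, and (ii) $Y^k$ is independent of $X^k$ given $(Z^k,U,V)$. A constant $X'$ and a uniform $V=X''$ attain equality.

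*Part 1.* For every kernel $Q_{Y|Z}$ and $0<\tau<1-\epsilon-\delta$, [3, Th. 12] states that

$$M\le\frac{\tau+\delta}{\tau\,\beta_{1-\epsilon-\delta-\tau}(P_{XYZ},P_{XZ}Q_{Y|Z})},$$

where $\beta_a$ is the Neyman–Pearson function. For the uniform kernel the likelihood ratio is $2^n$ almost surely, so $M\le K2^n$.

For the reverse bound, take the code of Lemma 9 with $\kappa=\log_2\frac32$. On each block of length $k$, let $X'^k$ be uniform on the code, and let $X''^k$ be independent and uniform. Identifying $S^k$ with a subset $S$, the information densities of a block are

$$\imath_Z=r(S)\log2+(k-|S|)\log\tfrac32,\qquad\imath_Y=\imath_Z+k\log2.$$

Their laws do not depend on the input, and their sums over $\lfloor n/k\rfloor$ blocks have variance at most $\eta n$. For exponentially large $L$ and $\log M=O(n)$, [3, Th. 9] gives a code under the maximum criterion with error at most $\mathbb P[\sum\imath_Y\le\log(nML)]+o(1)$ and leakage at most $\mathbb P[\sum\imath_Z\ge\log(L/n)]+o(1)$. Chebyshev's inequality yields $\log M^*_{\max}\ge n\log2-K\sqrt{\eta n}-O(\log n)$, and $\eta$ is arbitrary.

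*Part 2.* Apply (i) with all $S_i=1$. The channel from $X''$ to a random three-element set has linearly independent rows, so $X''^k$ is uniform and independent of $(U,X'^k)$.

The law of $Y^k$ given $(X^k,Z^k)$ determines $X''^k$. By (ii), $X''^k$ is therefore a function of $(Z^k,U,V)$. When all $S_i=0$, any two inputs are compatible with a common $Z^k$. So $X''^k$ is a function of $(U,V)$, and

$$\imath(V;Z^k|U)=\log\frac{P(X'_S|U,V)}{P(X'_S|U)}+(k-|S|)\log\tfrac32=\imath(V;Y^k|U)-k\log2.$$

Let $\rho$ and $\pi$ be the laws of $X_1'$ given $U$ and given $(U,V)$. The values at $S=\{1\}$ and $S=\emptyset$ differ by $T=\log\frac{\pi(X_1')}{\rho(X_1')}-\log\frac32$. Thus the conditional variance is at least $2^{-k-1}T^2$.

It remains to show that $\mathbb P[|T|\ge\log1.05]\ge0.06$. Fix $U$ and label the symbols so that $\rho(1)\ge\frac12$. If $\rho(1)\ge0.7$, the event holds whenever $X_1'=1$. Otherwise it holds at the symbol $0$ if $\pi(0)<\rho(0)$ or $\pi(0)\ge0.8$, and at the symbol $1$ in the remaining case. Its probability given $V$ is then at least $0.2\,\pi(0)$, whose mean exceeds $0.06$. ∎

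## VI. Conclusion

For Gaussian channels and for singular and nonsingular regular DM-WTCs, the optimal code size is now known up to a constant factor when $\epsilon+\delta<1$. No finite-letter version of the formula holds for all channels. Theorem 6 does not cover channels that require a prefix, eavesdropper channels with zero entries, or the line $\epsilon+\delta=1$. Theorem 8 does not rule out a formula regularized over $k$.

## Appendix A: Proof of Lemma 2

Note that $\xi_Z-\xi_Y=\Gamma_{\tilde Z}-\Gamma_{\tilde Y}-s(X)+4J(X)$.

### A. Discrete Channels

We first show that, for small $\eta$ and all $P$,

$$\begin{aligned}I(P,\tilde A)-I(P,\tilde B)+P\mu&\ge c\big(1-\max_xP(x)\big),\\ P(s-\mu)+D(P\tilde A\|Q_Y)-D(P\tilde B\|Q_Z)&\ge c\|P-P^*\|^2.\end{aligned}\tag{9}$$

Near a vertex $x$ with $\mu(x)=0$, the first left-hand side is at least

$$\sum_{x'\ne x}P(x')\big[D(\tilde A_{x'}\|P\tilde A)-D(\tilde B_{x'}\|\tilde B_x)+\mu(x')\big].$$

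As $P$ tends to the vertex and $\eta\to0$, the lower limit of the bracket is at least $D(A_{x'}\|A_x)-D(B_{x'}\|B_x)+\mu(x')$. This is the derivative of $F$ along an edge, which is positive by (3). Away from such vertices, $F$ is bounded below by a positive constant and the perturbation is uniformly small.

For the second inequality, write $D(R\|R')=\sum R'w^2f(w)$, where $w=R/R'-1$ and $f$ is continuous on $[-1,\infty)$. The perturbation multiplies $w$ by $(1-\eta)^{\pm1}$, so it changes (4) by $o(1)\|P-P^*\|^2$. This proves (9).

Now let $R$ be the law of $(W,X,\tilde Y,\tilde Z)$ conditioned on an event of probability $e^{-D}$. For the rest of this subsection, expectations and information measures refer to $R$, while $\Gamma$ and $\jmath$ keep their original definitions. Put

$$\tau=\lfloor\sqrt n(\hat P_X-P^*)\rfloor,\quad U_i=(\tau,\tilde Y^{i-1},\tilde Z_{i+1}^n),\quad\rho_i=R_{X_i|U_i},\quad\pi_i=R_{X_i|U_iW},$$

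where the floor is taken coordinatewise. The divergence between the posteriors of $W$ under $R$ and under the original law has mean in $[0,D]$. Together with the Csiszár–Körner telescoping identity, this gives

$$\begin{aligned}\mathbb E[\jmath_{\tilde Y}-\jmath_{\tilde Z}]&\le H(W|\tilde Z)-H(W|\tilde Y)+D\\&\le\sum_i\big[I(W;\tilde Y_i|U_i)-I(W;\tilde Z_i|U_i)\big]+H(\tau)+D.\end{aligned}\tag{10}$$

Let $e_i=D(R_{\tilde Y_i|WU_iX_i}\|\tilde A_{X_i})$, and define $e_i'$ likewise for $\tilde Z_i$. Apply the chain rule in the order $(W,X,\tilde Z),\tilde Y_1,\dots,\tilde Y_n$, and in the order $(W,X,\tilde Y),\tilde Z_n,\dots,\tilde Z_1$. By convexity of divergence,

$$\sum_i\mathbb Ee_i\le D,\qquad\sum_i\mathbb Ee_i'\le D.\tag{11}$$

The difference between $I(W;\tilde Y_i|U_i)$ and $\mathbb E\log\frac{\pi_i\tilde A(\tilde Y_i)}{\rho_i\tilde A(\tilde Y_i)}$ is

$$\mathbb ED(R_{\tilde Y_i|WU_i}\|\pi_i\tilde A)-\mathbb ED(R_{\tilde Y_i|U_i}\|\rho_i\tilde A),$$

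and both terms lie in $[0,\mathbb Ee_i]$. The same holds for $\tilde Z_i$. Thus

$$\mathbb E[\Gamma_{\tilde Y}-\Gamma_{\tilde Z}]\ge\sum_i\mathbb E[f_i(\tilde Y_i)-f_i'(\tilde Z_i)]-H(\tau)-3D,$$

where

$$f_i(y)=\log\frac{\tilde A(y|X_i)}{\pi_i\tilde A(y)}+\log\frac{\rho_i\tilde A(y)}{Q_Y(y)}$$

and $f_i'$ is its counterpart for $\tilde B$.

Since the channels are positive, $|f_i|,|f_i'|\le Kw_i$, where $w_i=1-\pi_i(X_i)+\|\rho_i-P^*\|$. Replace the conditional laws of $\tilde Y_i,\tilde Z_i$ given $(W,U_i,X_i)$ by $\tilde A_{X_i},\tilde B_{X_i}$. By Pinsker's inequality, this costs at most $K\mathbb E[w_i(\sqrt{e_i}+\sqrt{e_i'})]$. After the replacement, $f_i$ has mean $\mathbb E[I(\pi_i,\tilde A)+D(\rho_i\tilde A\|Q_Y)]$, and similarly for $f_i'$.

Add $\mathbb Es(X_i)=\mathbb E[\pi_i\mu+\rho_i(s-\mu)]$, and apply (9) at $\pi_i$ and $\rho_i$. Since $\mathbb E(1-\pi_i(X_i))^2\le2\mathbb E(1-\max\pi_i)$, the result is at least $c\,\mathbb Ew_i^2$. The arithmetic–geometric mean inequality and (11) now give

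$$\mathbb E[\Gamma_{\tilde Y}-\Gamma_{\tilde Z}+s(X)]\ge c\sum_i\mathbb Ew_i^2-H(\tau)-KD.$$

Let $J_0=n\mathbb E\|\hat P_X-P^*\|^2$. By Jensen's inequality,

$$\sum_i\mathbb Ew_i^2\ge n\,\mathbb E\big\|\mathbb E[\hat P_X|\tau]-P^*\big\|^2\ge J_0/2-K.$$

Also $H(\tau)\le\mathbb E\|\tau\|_1+K\le K\sqrt{J_0}+K$. For small $c_1$ we conclude that $\mathbb E[\xi_Z-\xi_Y]\le K(1+D)$. Taking the event to be $\{\xi_Z-\xi_Y>t\}$ gives $t\le K(1+D)$, as required.

### B. The Gaussian Channel

First couple the observations as $X\to\tilde Y\to\tilde Z$. By (8),

$$e^{\Gamma_{\tilde Z}-\Gamma_{\tilde Y}}=\frac{P(X|W,\tilde Z)}{P(X|W,\tilde Y)}\cdot\frac{p_{\tilde Z}}{p_{\tilde Y}}.$$

Each factor has mean at most one, so $\mathbb Ee^{(\Gamma_{\tilde Z}-\Gamma_{\tilde Y})/2}\le1$ by the Cauchy–Schwarz inequality.

Given $(W,X)$, the normalized noises $G,G'$ are standard Gaussian vectors with correlation $\rho=(\tilde N_1/\tilde N_2)^{1/2}$. Borell's reverse hypercontractivity [17], in its two-function form, states that for $f,f'\ge0$,

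$$\mathbb Ef(G)^{1-\rho}\;\mathbb Ef'(G')^{1-\rho}\le\big(\mathbb Ef(G)f'(G')\big)^{1-\rho}.$$

Apply this conditionally and average. Under the independent coupling we obtain $\mathbb Ee^{(1-\rho)(\Gamma_{\tilde Z}-\Gamma_{\tilde Y})/2}\le1$. Finally,

$$s(x)=\frac{n\mathsf P-\|x\|^2}2\Big(\frac1{\mathsf P+N_1}-\frac1{\mathsf P+N_2}\Big)\ge4J(x)$$

for small $c_1$. Markov's inequality completes the proof. ∎

## Appendix B: Proof of Lemma 5

Put $\varrho=p_Z/p_{\tilde Z}$, $\Lambda=\jmath_Z+\log\varrho$, and $\mathcal H=(W,\tilde Z,Z)$. Given $\mathcal H$, the law of $X$ is $P(\cdot|W,\tilde Z)$, which does not depend on $Z$. Direct computation with (8) gives

$$\mathbb E\varrho=1,\qquad\mathbb E[e^u|\mathcal H]=e^\Lambda.$$

Moreover,

$$\min\{1,e^{-\jmath_Z}\}\le\varrho e^{-u/2}+\mathbf 1\{\Lambda\le u/2\}.\tag{12}$$

By (8), it suffices to show that each term on the right has expectation at most $K/\sqrt n$ on the event in the lemma. On $\{u>\log n\}$ this follows from the two identities and Markov's inequality. It remains to treat $\{u>0,\ X\in\mathcal G\}$.

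*The first term.* Fix $(W,X,\tilde Z)$ with $X\in\mathcal G$, and let $T$ be the kernel from $\tilde Z$ to $Z$. The measure $T(z|\tilde Z)p_Z(z)$ is a mixture, over codewords $x'$, of the measures $T(z|\tilde Z)B(z|x')/Q_Z(z)$. After normalization, each of these is a product law with all letter probabilities at least $c$. In the Gaussian case, each is Gaussian with a fixed scalar covariance. Under each of them $u$ satisfies (7). Summing over unit intervals gives

$$\mathbb E[\varrho e^{-u/2};\,u>0,\ X\in\mathcal G]\le K\,\mathbb E\varrho/\sqrt n.$$

*The second term.* Fix an integer $k\ge0$ and a small constant $\vartheta\in(0,1)$. Define

$$\phi=\frac{\mathbf 1\{X\in\mathcal G\}}{1+e^{-\vartheta(u-k)}},\qquad\omega=\phi(1-\phi),\qquad\psi=\mathbb E[\phi|\mathcal H].$$

With the convention $0/0=0$, we claim that, uniformly in $k$,

$$\mathbb E[\omega/\sqrt\psi]\le K/\sqrt n.\tag{13}$$

On $\{X\in\mathcal G,\ k<u\le k+1,\ \Lambda\le u/2\}$ we have $\omega\ge c$. Jensen's inequality also gives $\psi\le e^{\vartheta(\Lambda-k)}\le e^{\vartheta(1-k)/2}$ there. By (13), this event has probability at most $Ke^{-\vartheta k/4}/\sqrt n$. Summing over $k$ proves the lemma.

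To prove (13) for a DM-WTC, set

$$t_i=\frac{\mathbf 1\{Z_i=\tilde Z_i\}-Q_Z(Z_i)}{T(Z_i|\tilde Z_i)},\qquad t=\sum_it_i.$$

Given $(W,X,\tilde Z)$, the $t_i$ are independent, bounded, and centered. Hence $\mathbb Et^2\le Kn$.

Replacing $Z_i$ by $z$ changes $u$ by the bounded amount $a_i(z)=\ell_Z(X_i,z)-\ell_Z(X_i,Z_i)$. It changes $\phi$ by $\vartheta\omega a_i(z)+O(\vartheta^2\omega)$. Since $\mathbb E[\omega|\mathcal H]\le\psi$, it changes $\sqrt\psi$ by

$$\frac\vartheta{2\sqrt\psi}\,\mathbb E\big[\omega\,(a_i(z)+O(\vartheta))\,\big|\,\mathcal H\big].$$

Multiply by $\mathbf 1\{z=\tilde Z_i\}-Q_Z(z)$, sum over $z$ and $i$, and take expectations. This gives

$$\mathbb E[t\sqrt\psi]=\frac\vartheta2\,\mathbb E\Big[\frac\omega{\sqrt\psi}\big(b+O(\vartheta n)\big)\Big],\tag{14}$$

where $b=\sum_i[\ell_Z(X_i,\tilde Z_i)+D(Q_Z\|B_{X_i})]$. The $i$th summand has conditional mean $[D(B_{X_i}\|Q_Z)+D(Q_Z\|B_{X_i})]/(1-\eta)$. Therefore, for $X\in\mathcal G$,

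$$\mathbb E[b|X]\ge cn,\qquad\operatorname{Var}[b|X]\le Kn.\tag{15}$$

In the Gaussian case, take

$$t=n-\frac{\|Z-\tilde Z\|^2}{N_2-\tilde N_2},\qquad b=\Big\langle Z-\tilde Z,\ \frac{Z-X}{N_2}-\frac Z{\mathsf P+N_2}\Big\rangle.$$

Gaussian integration by parts gives (14) without the $O(\vartheta n)$ term. The bounds $\mathbb Et^2\le Kn$ and (15) again hold.

In both cases, $\psi\le1$ and $\mathbb E[\omega^2/\psi]\le1$. Applying the Cauchy–Schwarz inequality to $t$ and to $b-\mathbb E[b|X]$ in (14) yields

$$(c-K\vartheta)\,n\,\mathbb E[\omega/\sqrt\psi]\le K\sqrt n/\vartheta.$$

A small fixed $\vartheta$ gives (13). ∎

## Appendix C: Proof of Theorem 6

Let $\theta=\frac12$ in the nonsingular case and $\theta=\frac14$ in the singular case.

### A. Achievability

*The ensemble.* Let $X$ be i.i.d. $P^*$, or uniform on the sphere $\|x\|^2=n\mathsf P$ in the Gaussian case. In this subsection $P_Y,P_Z$ denote its output laws. Both $\bar\ell_Y$ and $\bar\ell_Z$ are distributed as centered i.i.d. sums, with variances $nV_1$ and $nV_2$.

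We need three facts. First, $P_Y\le KQ_Y$. Second, in the nonsingular case, for $y$ outside a set of probability $K/n$,

$$\sup_t\mathbb P[t\le\bar\ell_Y\le t+1\mid Y=y]\le K/\sqrt n.\tag{16}$$

Third, there are a set $\mathcal Z_0$ with $P_Z(\mathcal Z_0)\ge1-K/n$ and a function $m$ with $\int_{\mathcal Z_0}|m|\,dQ_Z\le K\sqrt n$, such that for $z\in\mathcal Z_0$ and $|t|\le(|g^*|+1)\sqrt n$,

$$\mathbb E[e^{\bar\ell_Z-t};\ \bar\ell_Z\le t\mid z]\le K\,\frac{\sqrt n+|m(z)|}n\,\mathbb P[\bar\ell_Z>t\mid z].\tag{17}$$

For a DM-WTC, $P_Y=Q_Y$. Given an output, $\bar\ell$ is a sum of independent terms, and its variance is at least $cn$ except with probability $K/n$. This uses nonsingularity for $Y$ and positivity of $B$ for $Z$. So (16) follows from (7).

For (17), let $m(z)=\mathbb E[\bar\ell_Z|z]$, and require in addition $|m(z)|\le c_3n$ with $c_3$ small. Tilt the conditional law exponentially so that its mean becomes $t$. The tilt parameter $a$ satisfies $|a|\le K|t-m|/n$. Apart from a common normalizing factor, the left side of (17) is at most $K/\sqrt n$ by (7). Apart from the same factor, the probability on the right is at least $e^{-1}$ times the tilted probability of $(t,t+w]$, where $w=\min\{\sqrt n,1/|a|\}$. For small $c_3$, the length $w$ exceeds a large constant, so the Berry–Esseen theorem bounds this probability below by $cw/\sqrt n$. The ratio is at most $K/w$, which proves (17).

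In the Gaussian case, $P_Y(y)/Q_Y(y)$ is the ratio of the posterior to the prior density of $\|X\|^2$ at $n\mathsf P$ under an i.i.d. Gaussian input. These are at most $K/\sqrt n$ and at least $c/\sqrt n$, respectively. Given $z$, the cosine $\tau$ of the angle between the spherical input and $z$ has density proportional to

$$(1-\tau^2)^{(n-3)/2}e^{\kappa\tau},\qquad\kappa=\sqrt{n\mathsf P}\,\|z\|/N_2,$$

and $\bar\ell_Z-\kappa\tau$ depends only on $z$. Let $\mathcal Z_0$ be the set where $e(z)=\big|\|z\|^2-n(\mathsf P+N_2)\big|\le c_3n$. There, the conditional density $f$ of $\bar\ell_Z$ is log-concave. Its mode satisfies $|m(z)|\le K(1+e(z))$, and $(\log f)''\ge-K/n$ within distance $cn$ of the mode. It follows that $f\le K/\sqrt n$, and the same argument for $Y$ gives (16). Also $a=(\log f)'(t)$ satisfies $|a|\le K|t-m|/n\le\frac12$. So the left side of (17) is at most $2f(t)$, while the probability on the right is at least $cwf(t)$. This proves (17).

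*The code.* Independently of $X$, let $G_0$ equal $c_0n$, $-c_0n$, or $\sqrt n\,g^*$ with probabilities $\alpha$, $\beta$, and $1-\alpha-\beta$. Let $G_1$ be independent and uniform on the integers in $[-n^{1/4},n^{1/4}]$. Put

$$\Gamma=D_Z(X)+G_0+G_1+\nu,\qquad M=\big\lfloor\exp(nC_S-\sqrt n\Delta+\theta\log n-2\nu)\big\rfloor.$$

Here $\nu\in[\nu_0,\nu_0+1]$ is chosen to make $L=\mathbb Ee^\Gamma$ an integer, and $\nu_0$ is a large constant. The constants below do not depend on $\nu_0$ once $n$ is large. Choose $c_0\in(0,C_S/4)$ so small that $\mathbb Ee^{-\Gamma}\le e^{-cn}$.

In this subsection, let $u=\ell_Z-\Gamma$ and $v=\ell_Y-\Gamma$. We have $D_Y(X)-D_Z(X)=nC_S$, $\mathbb EG_1=0$, and $\mathbb EG_1^2\le\sqrt n$. The Berry–Esseen theorem, Taylor's formula, and (5) give

$$\mathbb P[v\le\log M-\theta\log n]\le\epsilon-\frac{c\nu-K}{\sqrt n},\qquad\mathbb P[u>0]\le\delta-\frac{c\nu-K}{\sqrt n}.\tag{18}$$

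Draw independent pairs $(X_{jk},\Gamma_{jk})$, for $j\le M$ and $k\le L$, from the law of $(X,\Gamma)$ tilted by $e^\Gamma/L$. Set $w_{jk}=e^{-\Gamma_{jk}}$ and $S_j=\sum_kw_{jk}$. For every $f\ge0$,

$$\mathbb E\sum_kw_{jk}f(X_{jk},\Gamma_{jk})=\mathbb Ef(X,\Gamma),\qquad\mathbb E\sum_kw_{jk}^2\le e^{-cn}.\tag{19}$$

In particular, $\mathbb E|S_j-1|\le e^{-cn}$. To send $j$, the encoder picks $X_{jk}$ with probability $w_{jk}/S_j$. The decoder maximizes the score $\ell_Y(X_{jk},y)-\Gamma_{jk}$.

*Reliability.* Transmit a fresh pair $(X,\Gamma)$. Let $e_0$ be the probability, given the codebook, that some codeword scores at least as high as this pair. Given $y$, the expected number of codewords with score at least $t$ is

$$M\,\frac{P_Y(y)}{Q_Y(y)}\,\mathbb E[e^{-v};\ v\ge t\mid Y=y]\le KMn^{-\theta}e^{-t}.$$

For $\theta=\frac12$ this holds for typical $y$ by (16). For $\theta=\frac14$ it holds for all $y$ because of $G_1$. The union bound, (7), and (18) give $\mathbb Ee_0\le\epsilon-(c\nu-K)/\sqrt n$.

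Let $f_j(x,\gamma)$ be the probability that a codeword of a message other than $j$ matches or beats the score of a transmitted pair $(x,\gamma)$. The error probability of message $j$ is at most $\sum_kw_{jk}f_j(X_{jk},\Gamma_{jk})+|S_j-1|$. Given the other messages' codewords, (19) shows that this sum has variance at most $e^{-cn}$, and its conditional mean is at most $e_0$. So the error probability is at most $e_0+\Theta_j'$, where $\Theta_j'\ge0$ and $\mathbb E\Theta_j'\le e^{-cn}$.

*Secrecy.* Define

$$H_j(z)=\sum_kw_{jk}\frac{B(z|X_{jk})}{P_Z(z)},\qquad T_j=\int(1-H_j)^+dP_Z.$$

Then $d(P_{Z|W=j},P_Z)\le T_j+|S_j-1|$. Let $H_j'$ retain only the terms with $u\le0$. By (19),

$$\mathbb EH_j'(z)=1-a(z),\qquad\operatorname{Var}H_j'(z)\le\frac{Q_Z(z)}{P_Z(z)}\,b(z),$$

where $a(z)=\mathbb P[u>0|z]$ and $b(z)=\mathbb E[e^u;u\le0|z]$. Split $b=b_0+b_1$, with $b_0$ the contribution of $G_0=\sqrt ng^*$. Chebyshev's inequality gives $\mathbb Eb_1(Z)\le K/n$. For each $z$,

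$$\mathbb E(1-H_j')^+\le\frac12\Big(a+\sqrt{a^2+\operatorname{Var}H_j'}\Big)\le a+\frac{Q_Z}{P_Z}\frac{b_0}a+\sqrt{\frac{Q_Z}{P_Z}b_1}.$$

Integrate over $\mathcal Z_0$, using (17) for the second term and the Cauchy–Schwarz inequality for the third. With (18), this gives

$$\mathbb ET_j\le\mathbb P[u>0]+K/\sqrt n\le\delta-(c\nu-K)/\sqrt n.$$

Deleting codeword $k$ changes $T_j$ by at most $w_{jk}$. Hence $\operatorname{Var}T_j\le e^{-cn}$ by the Efron–Stein inequality. So $d(P_{Z|W=j},P_Z)\le\mathbb ET_j+\Theta_j''$, where $\Theta_j''\ge0$ and $\mathbb E\Theta_j''\le e^{-cn}$.

Let $\Theta_0$ be the distance from $P_Z$ to the average output of the code. Apply the same second-moment bound to $\frac1M\sum_jH_j$, truncated at $u\le\frac12\log M$. With Chernoff's bound, this gives

$$\mathbb E\Theta_0\le\mathbb P[u>\tfrac12\log M]+M^{-1/4}+\mathbb E|S_1-1|\le e^{-cn}.$$

*Selecting a codebook.* Put $\Theta=\Theta_0+\frac1M\sum_j(\Theta_j'+\Theta_j'')$. Choose a codebook for which $e_0+n\Theta$ is at most its mean. Then $e_0\le\mathbb Ee_0+n^{-1/2}$ and $\Theta\le2/n$. Discard the messages with $\Theta_j'+\Theta_j''>n^{-1/2}$. They form a fraction at most $2/\sqrt n$, so the average output moves by at most that amount. For large $\nu_0$, the remaining code satisfies the maximum criterion and has at least $M/2$ messages.

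### B. Converse

We return to the notation of Section III. Write $\log M=nC_S-\sqrt n\Delta+\theta\log n+\nu$, and assume $\nu\ge0$. We must show that $\nu\le K$.

*Step 1: a uniform normal approximation.* Let $(\bar\ell,\sigma)$ be $(\bar\ell_Y,\sigma_1)$ or $(-\bar\ell_Z,\sigma_2)$. We claim that, for every codeword $x$ and every real $t$,

$$\mathbb P[\bar\ell<\sqrt n\,t+J(x)/2\mid X=x]\ge\Phi(t/\sigma)-K/\sqrt n.\tag{20}$$

By monotonicity we may assume $|t|\le\log n$. For $x\notin\mathcal G$, the claim follows from Chebyshev's inequality. For $x\in\mathcal G$, the conditional variance $n\sigma_x^2$ satisfies $|\sigma_x^{-1}-\sigma^{-1}|\le K\sqrt{J/n}$. Hence

$$\frac{t+J/(2\sqrt n)}{\sigma_x}\ge\frac t\sigma-\frac{K|t|\sqrt J-cJ}{\sqrt n}\ge\frac t\sigma-\frac{Kt^2}{\sqrt n}.$$

The Berry–Esseen theorem now gives (20), since $t^2\varphi(t)$ is bounded. In the Gaussian case, first rotate $x$ so that its coordinates are equal.

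*Step 2: a common threshold.* In the nonsingular case, put $r\equiv0$. In the singular case, put

$$r(l)=\min\big\{n^{-1/4}\,|l-\sqrt n(g^*-\Delta)-\nu|,\ \tfrac14\log n\big\}.$$

Apply Lemma 4 with $\zeta=n^{-\theta}e^{-r(\bar\ell_Y)}$, which is a function of $Y$ alone in both cases. In the singular case, $Q_{Y|\tilde Y}$ is a product law with letter probabilities at least $c$, so $\bar\ell_Y$ satisfies (7) under it. In both cases the subtracted term is therefore at most $K/\sqrt n$, and

$$\epsilon\ge\mathbb P\big[\bar\ell_Y+r(\bar\ell_Y)\le\xi_Y+2J-\sqrt n\Delta+\nu\big]-K/\sqrt n.$$

Replace $\xi_Y+2J$ by $\gamma+J$, with $\gamma$ from Corollary 3. The function $r$ is $\frac12$-Lipschitz. So the additional event confines $\bar\ell_Y$ to an interval of length at most $2(\gamma-\xi_Y)^+$ that is determined by $(W,X,\tilde Y)$. On $\mathcal G$, (7) applies conditionally on these variables. Off $\mathcal G$, the additional event requires $\gamma-\xi_Y>c_2n$. By Corollary 3, the replacement costs at most $K/\sqrt n$.

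Treat Lemma 5 in the same way, using $u=\bar\ell_Z-\xi_Z+2J$ and conditioning on $(W,X,\tilde Z)$. Off $\mathcal G$, the additional event now requires $\xi_Z-\gamma>c_2n-\log n$. With $l=\gamma-\sqrt n\Delta+\nu$, we obtain

$$\epsilon\ge\mathbb P[\bar\ell_Y+r(\bar\ell_Y)\le l+J]-\frac K{\sqrt n},\qquad\delta\ge\mathbb P[\bar\ell_Z>\gamma-J]-\frac K{\sqrt n}.$$

*Step 3: conclusion.* By the Lipschitz property, the first event contains $\{\bar\ell_Y\le l-2r(l)+J/2\}$. Put $g=\gamma/\sqrt n$ and $\varsigma=r(l)/\sqrt n$, so that $0\le\varsigma\le n^{-1/4}\min\{1,|g-g^*|\}$. Since $\gamma$ depends only on $(W,X)$, (20) gives

$$\epsilon\ge\mathbb E\,\Phi\Big(\frac{g-\Delta-2\varsigma+\nu/\sqrt n}{\sigma_1}\Big)-\frac K{\sqrt n},\qquad\delta\ge\mathbb E\,\Phi\Big(-\frac g{\sigma_2}\Big)-\frac K{\sqrt n}.\tag{21}$$

With $\nu$ deleted, the sum of the two integrands tends to one as $|g|\to\infty$. Since $\epsilon+\delta<1$, it follows that $\mathbb P[|g|\le K]\ge c$. Deleting $\nu$ therefore lowers the first expectation by at least $c\min\{1,\nu/\sqrt n\}$.

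By Taylor's formula, (6), and the arithmetic–geometric mean inequality,

$$\lambda\Phi\Big(\frac{g-\Delta-2\varsigma}{\sigma_1}\Big)+\Phi\Big(-\frac g{\sigma_2}\Big)\ge h(g)-K\varsigma\,\varphi\Big(\frac{g-\Delta}{\sigma_1}\Big)-K\varsigma^2\ge\lambda\epsilon+\delta-\frac K{\sqrt n}.$$

Adding $\lambda$ times the first inequality in (21) to the second gives $c\min\{1,\nu/\sqrt n\}\le K/\sqrt n$. Hence $\nu\le K$. ∎

## Appendix D: Proof of Theorem 7

The lower bound is the construction of [3, Th. 10]. Take a channel code with maximal error $\epsilon'$. Send the intended codeword with probability $\delta$, and a uniformly random codeword otherwise.

For the upper bound, take $Y$ and $Z$ conditionally independent given $X$. Fix $\eta>0$ with $C_S+3\eta<C_{\rm legit}$. We may assume $\log M\ge n(C_S+3\eta)$, since otherwise the claim follows from the channel coding theorem.

Condition on $\mathcal F=\{\jmath_Y-\jmath_Z\ge n(C_S+\eta)\}$, and write $\mathbb P[\mathcal F]=e^{-D}$. Inequalities (10) and (11) use no regularity, and they hold for $Y,Z$ with $\tau$ constant. Each bracket in (10) would be at most $C_S$ if the conditional output laws were $A_{X_i}$ and $B_{X_i}$. By (11), Pinsker's inequality, and uniform continuity of entropy, the average bracket is at most $C_S+o(1)$ as $D/n\to0$. Hence $\mathbb P[\mathcal F]\le e^{-2c_4n}$ for some $c_4>0$.

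Let $\mathcal A$ be the set of pairs $(w,x)$ with $\mathbb P[\jmath_Y\ge\log M-n\eta\mid w,x]\ge e^{-c_4n}$. Conditional independence gives $\mathbb P[\mathcal A,\ \jmath_Z\le n\eta]\le e^{-c_4n}$. By (8), $\mathbb P[\mathcal A]\le\delta+e^{-cn}$. Also $\mathbb P[\hat W=W,\ \jmath_Y<\log M-n\eta]\le e^{-n\eta}$. Therefore

$$1-\epsilon\le\frac1M\sum_m\mathbb P[\mathcal A\mid W=m]\,q_m+e^{-cn},\qquad q_m=\max_x\mathbb P[\hat W=m\mid X=x].$$

The weights $\mathbb P[\mathcal A|W=m]$ lie in $[0,1]$ and have average at most $\delta+e^{-cn}$. So the $\lceil\delta M\rceil$ largest values of $q_m$ have average at least $(1-\epsilon)/\delta-e^{-cn}$. The corresponding maximizing inputs form a channel code with average error at most $\epsilon'+e^{-cn}$. ∎
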